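\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathsf{1}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\com}{\mathcal{C}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of optimal regularity]{A short proof of optimal regularity\\ for nonlocal porous medium type equations}
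\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Gess and Sauer on the optimal Sobolev regularity, in time and space, of generalized kinetic solutions to nonlocal porous medium type equations with variable kernels. The kinetic operator is never inverted. Instead, partial velocity averages are shown to satisfy a Volterra equation, to which an $L^1$ estimate and Gronwall's lemma apply. Neither pseudodifferential calculus nor interpolation theory is needed, and both the assumptions and the estimates are slightly improved.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We give an elementary proof of the regularity theorem of Gess and Sauer \cite[Theorem 1.2]{GS23} for the problem
\begin{equation}\label{eq:pde}
\left\{\begin{aligned}
\partial_t u+L\Phi(u)&=S &&\text{in } Q:=(0,T)\times\R^d,\\
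u(0)&=u_0 &&\text{in } \R^d.
\end{aligned}\right.
\end{equation}
The data $u_0$ and $S$ are merely integrable, and $L$ is the operator of order $a\in(0,2)$ defined by
\begin{equation}\label{eq:L}
L\vp(x):=-\int_{\R^d}\big(\vp(x+y)-\vp(x)-\one_{a\ge1}\one_{|y|\le2}\,y\cdot\nabla\vp(x)\big)k(x,y)\dd y.
\end{equation}
The following hypotheses are in force throughout.

\begin{assumption}\label{ass}
There are $c,C>0$ and $m\in(1,\infty)$ with the following properties.
\begin{enumerate}
\item The kernel $k$ is measurable, of class $C^3$ in $x$, and for $x\in\R^d$, $y\ne0$ and $|\alpha|\le3$,
\begin{equation}\label{eq:k}
k(x,y)\ge c|y|^{-d-a},\qquad |\partial_x^\alpha k(x,y)|\le C|y|^{-d-a}.
\end{equation}
If $a=1$, then $k$ is even in $y$.
\item The function $\Phi\in C^1(\R)$ is nondecreasing, and for every $\delta>0$,
\begin{equation}\label{eq:Phi}
|\{\Phi'\le\delta\}|\le C\delta^{\frac1{m-1}},\qquad \#\{\Phi'=\delta\}\le C.
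\end{equation}
\end{enumerate}
\end{assumption}

This is \cite[Assumption 1.1]{GS23} without the further smoothness of $k$, the symmetry $k(x,y)=k(x+y,-y)$, and the condition $\Phi\in W^{2,1}_{\mathrm{loc}}$. The model case is the fractional porous medium equation, in which $L=(-\Delta)^{a/2}$ and $\Phi(v)=|v|^{m-1}v$.

Solutions are understood through the kinetic equation
\begin{equation}\label{eq:kin}
\partial_tf+\Phi'(v)L^*f=\partial_vq+\nu S,
\end{equation}
see Definition \ref{def:sol}; the star records that $L$ falls on the test function. One may think of $f=\chi(u,v):=\one_{v<u}-\one_{v<0}$ and $\nu=\delta_{v=u}$, but this form is not required. The proof in \cite{GS23} constructs a parametrix of the kinetic operator for each $v$, estimates its symbol and the $v$-derivative of that symbol, and derives two averaging lemmata. These are combined by complex interpolation of Besov spaces of dominating mixed smoothness. We replace all of this by the following observations.

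(1) The partial averages $F_s:=\int_{\{\delta<\Phi'\le s\}}f\dd v$ satisfy a closed equation of Volterra type in $s$,
\[
\partial_tF_s+sL^*F_s=H_s+\int_\delta^sL^*F_r\dd r,
\]
where the $H_s$ are uniformly bounded measures. By Gronwall's lemma on $[\delta,2\delta]$, an a priori estimate for $\partial_t+sL^*$ is therefore enough, and no inverse has to be constructed or differentiated.

(2) On a dyadic block in space, this a priori estimate follows by multiplying with the sign of the block.

(3) The dependence of $k$ on $x$ produces a commutator. It acts on the averages $F_s$, whose regularity is being proved, and not on $f$. Using the estimate twice removes it.

(4) Regularity in time is read off from the equation. The mixed estimate then follows by summing a geometric series over $\delta\in2^\Z$.

\medskip

The result reads as follows, with $\|\cdot\|_\calm$ denoting the total variation norm.

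\begin{thm}\label{thm:main}
Let $u_0\in L^1(\R^d)$, $S\in L^1(Q)$, and let $f$ be a generalized kinetic solution to \eqref{eq:pde}. Let $\eta:\R\to[-1,1]$ have bounded variation and satisfy $\eta\Phi'f\in L^1_{t,x,v}$. Put $u^\eta:=\int\eta f\dd v$, $u:=\int f\dd v$ and
\[
M:=\|u_0\|_{L^1_x}+\|S\|_{L^1_{t,x}},\qquad K:=(1+\|\eta'\|_\calm)M+\|\eta\Phi'f\|_{L^1_{t,x,v}}.
\]
\begin{enumerate}
\item\label{it:p} Let $p\in(1,m)$ and
\[
\kappa_t:=\frac{m-p}{p(m-1)},\qquad \kappa_x:=\frac{a(p-1)}{p(m-1)}.
\]
If $\sigma_t\in[0,\kappa_t)$ and $\sigma_x\in[0,\kappa_x)$, then
\[
\|u^\eta\|^p_{W^{\sigma_t,p}(0,T;W^{\sigma_x,p}(\R^d))}\lesssim K.
\]
\item\label{it:m} If $\sigma_x\in[0,\frac am)$, then
\[
\|u^\eta\|^m_{L^m(0,T;W^{\sigma_x,m}(\R^d))}\lesssim K+M^m.
\]
\item\label{it:chi} If $f=\chi(u,v)$ almost everywhere and $|\Phi(v)|\le C(|v|+|v|^m)$, then $\eta=1$ is admissible, with $K\lesssim M+M^m$. Thus \eqref{it:p} and \eqref{it:m} hold for $u$ with right-hand side $M+M^m$.
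\end{enumerate}
The implicit constants depend only on $d,a,m,p,\sigma_t,\sigma_x,T,c$ and $C$.
\end{thm}

Since $M+M^m\lesssim\|u_0\|_{L^1_x}^m+\|S\|_{L^1_{t,x}}^m+1$, this contains both estimates of \cite[Theorem 1.2]{GS23}, and in the second of them it lowers the power $m+\eps$ of the data to $m$. (The parameters $T,\sigma_t,\sigma_x$ are not listed in that statement, but they enter its constant too.) For the sharpness of the exponents and the existence of solutions, which are separate results, we refer to \cite[Sections 3 and 7]{GS23}. No result of \cite{GS23} is used below.

\medskip

\textbf{Discussion of the literature:}
The use of kinetic formulations and velocity averaging for the regularity of degenerate equations goes back to \cite{LPT94,TaT07}. Optimal estimates for the local porous medium equation were found in \cite{Ges21,GST20}; see \cite{BGW21,LS23} for stochastic and singular-degenerate variants. Averaging with $x$-dependent coefficients has been studied for local equations in \cite{EM23,EKM25,AGV26}.

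The closest work is \cite{GS23}. From it we take the notion of solution, the splitting of velocities according to the size of $\Phi'$, and the insight that a bound on $q$ which is uniform in $v$ suffices. Lemma \ref{lem:apriori} is a version of the a priori bounds in \cite[Section 5]{GS23}, proved by the standard choice of test functions, cf.~\cite{Per02}. Dyadic decompositions in the size of the kinetic symbol appear already in \cite{TaT07}.

The linear ingredients are also of a known kind. For the fractional Laplacian, the lower bound \eqref{eq:coercive} is the infinitesimal form of the $L^1$ case of \cite[Theorem 1.1]{Li13}, and the idea of subtracting a low-frequency kernel without destroying positivity is due to Li. Its counterpart in $L^\infty$ is the frequency localized maximum principle of \cite{WZ11}, which is used for Schauder estimates with variable kernels in \cite{LZ22}. The commutator is treated in the usual way, cf.~\cite[Chapter 2]{BCD11}. What we have not seen elsewhere is the reduction of the averaging lemma to a Volterra equation.

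\section{Preliminaries and Notation}

All functions are real-valued, and $\sgn0:=0$. Subscripts indicate the variables of a norm, with $t\in(0,T)$ unless stated otherwise. We write $A\lesssim B$ for an inequality up to a constant depending only on the parameters listed in Theorem \ref{thm:main}. The spaces $W^{\sigma,p}$ are the Sobolev--Slobodecki\u{\i} spaces. In particular, for a Banach space $X$, $\sigma\in(0,1)$ and $\tau_hg:=g(\cdot+h)$,
\begin{equation}\label{eq:slob}
\|g\|^p_{W^{\sigma,p}(0,T;X)}=\|g\|^p_{L^p(0,T;X)}+2\int_0^T\|\tau_hg-g\|^p_{L^p(0,T-h;X)}\frac{\mathrm{d}h}{h^{1+\sigma p}}.
\end{equation}
Functions on $Q$ are extended by zero to $\R^{1+d}$, but derivatives are always taken in $Q$. If $\partial_tg$ is a finite measure on $Q$, then for $h>0$
\begin{equation}\label{eq:shift}
\|\tau_hg-g\|_{L^1(\R^{1+d})}\le h\big(\|\partial_tg\|_\calm+2\|g\|_{L^\infty_tL^1_x}\big),
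\end{equation}
the last term accounting for the two ends of the time interval.

Fix an even Schwartz function $\rho$ on $\R^d$ whose Fourier transform equals $1=\int\rho$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. Put $\rho_j:=2^{jd}\rho(2^j\cdot)$ for $j\in\Z$, and let $\phi_0:=\rho_0$ and $\phi_j:=\rho_j-\rho_{j-1}$ for $j\ge1$. The blocks $\Delta_jg:=\phi_j*g$ act in $x$ only. They are uniformly bounded on every $L^p$ and on finite measures, and $g=\sum_{j\ge0}\Delta_jg$ in $L^1$ for $g\in L^1$. Comparing Fourier supports, we find
\begin{equation}\label{eq:supp}
\rho_{j+1}*\Delta_jg=\Delta_jg\quad(j\ge0),\qquad \rho_{j-2}*\Delta_jg=0\quad(j\ge1).
\end{equation}
The first identity and Young's inequality give Bernstein's inequality
\begin{equation}\label{eq:bern}
\|\Delta_jg\|_{W^{\sigma,p}_x}\lesssim2^{\sigma j}\|\Delta_jg\|_{L^p_x},\qquad \sigma\ge0,\quad 1\le p<\infty.
\end{equation}

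\section{Averaging Lemma}

By Taylor's formula, $L$ is bounded from $C^2_b(\R^d)$ to $L^\infty(\R^d)$. For $g\in L^1(\R^d)$ we may therefore define the tempered distribution $L^*g$ by $\langle L^*g,\vp\rangle:=\int gL\vp\dd x$. We write
\[
\com_j:=\Delta_jL^*-L^*\Delta_j.
\]

\begin{lem}\label{lem:op}
For $g\in L^1(\R^d)$ and $j\ge0$,
\begin{align}
\|L^*\Delta_jg\|_{L^1_x}&\lesssim2^{aj}\|\Delta_jg\|_{L^1_x},\label{eq:upper}\\
\|\com_jg\|_{L^1_x}&\lesssim2^{(a-1)j}\|g\|_{L^1_x},\label{eq:com1}\\
\|\com_jg\|_{L^1_x}&\lesssim\sum_{i\ge0}2^{-|i-j|}\,2^i\|\Delta_ig\|_{L^1_x}.\label{eq:com2}
\end{align}
For $j\ge1$ we also have
\begin{equation}\label{eq:coercive}
\int\sgn(\Delta_jg)\,L^*\Delta_jg\dd x\gtrsim2^{aj}\|\Delta_jg\|_{L^1_x}.
\end{equation}
\end{lem}

\begin{proof}
Write $k_y:=k(\cdot,y)$ and $D_yG:=G-G(\cdot-y)-\one_{a\ge1}\one_{|y|\le2}\,y\cdot\nabla G$.

\smallskip\noindent\textit{Step 1: Upper bounds.}
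Let $\lambda\ge1$, and let $(G_y)_y$ be a measurable family in $W^{2,1}(\R^d)$, even in $y$ if $a=1$. We claim that
\begin{equation}\label{eq:basic}
\|\nabla^nG_y\|_{L^1_x}\le A\lambda^n|y|^{-d-a}\ \text{ for } n=0,1,2\quad\Longrightarrow\quad\Big\|\int D_yG_y\dd y\Big\|_{L^1_x}\lesssim A\lambda^a,
\end{equation}
with an absolutely convergent integral. For $|y|\le1/\lambda$, Taylor's formula gives $\|D_yG_y\|_{L^1_x}\lesssim A(\lambda|y|)^n|y|^{-d-a}$, where $n=1$ if $a<1$ and $n=2$ if $a\ge1$. For $|y|>1/\lambda$, the first two terms of $D_yG_y$ have norm at most $A|y|^{-d-a}$. The gradient term on this region is absent if $a<1$, integrates to zero if $a=1$, and has norm at most $A\lambda|y|^{1-d-a}$ if $a>1$. Integration in $y$ proves \eqref{eq:basic}.

Transposing \eqref{eq:L} for each fixed $y$, and using that $D_y$ commutes with $\Delta_j$, we obtain
\[
L^*\Delta_jg=\int D_y(k_y\Delta_jg)\dd y,\qquad \Delta_jL^*g=\int D_y\Delta_j(k_yg)\dd y.
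\]
By \eqref{eq:k} and \eqref{eq:bern}, the estimate \eqref{eq:basic} applies to both integrals with $\lambda=2^j$. For the first one it yields \eqref{eq:upper}. Their difference is $\com_jg=\int D_yG_y\dd y$, where
\begin{align*}
G_y(x)&=\int\phi_j(x-x')\big(k_y(x')-k_y(x)\big)g(x')\dd x'\\
&=\int\phi_j(z)\big(k_y(x-z)-k_y(x)\big)g(x-z)\dd z.
\end{align*}
Differentiate the first expression $n\le2$ times. If all derivatives fall on $\phi_j$, we use the Lipschitz bound for $k_y$ and $\int|z||\nabla^n\phi_j|\dd z\lesssim2^{(n-1)j}$. Otherwise at most $n-1$ derivatives fall on $\phi_j$. Hence \eqref{eq:basic} applies with $\lambda=2^j$ and $A\lesssim2^{-j}\|g\|_{L^1_x}$, which proves \eqref{eq:com1}.

Now replace $g$ by $\Delta_ig$ and differentiate the second expression. The difference $k_y(x-z)-k_y(x)$ and its first two $x$-derivatives are $O(|z||y|^{-d-a})$. Hence \eqref{eq:basic} applies with $\lambda=2^i$ and $A\lesssim2^{-j}\|\Delta_ig\|_{L^1_x}$. Together with \eqref{eq:com1} this shows
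\[
\|\com_j\Delta_ig\|_{L^1_x}\lesssim2^{a\min\{i,j\}-j}\|\Delta_ig\|_{L^1_x}.
\]
The exponent is at most $2\min\{i,j\}-j=i-|i-j|$, and summation over $i$ gives \eqref{eq:com2}.

\smallskip\noindent\textit{Step 2: Lower bound.}
Let $w:=\Delta_jg$. Since $k_y>0$, we have $\int\sgn(w)\nabla(k_yw)\dd x=\int\nabla|k_yw|\dd x=0$. Therefore
\[
\int\sgn(w)L^*w\dd x=\iint\big(|w(x)|-w(x)\sgn w(x+y)\big)k(x,y)\dd x\dd y.
\]
The bracket is nonnegative. Moreover $k(x,y)\gtrsim2^{aj}|\rho_{j-2}(y)|$, because $|\rho(y)|\lesssim|y|^{-d-a}$. Up to a positive constant, the right-hand side is thus at least
\begin{multline*}
2^{aj}\iint\big(|w(x)|-w(x)\sgn w(x+y)\big)\rho_{j-2}(y)\dd x\dd y\\
=2^{aj}\Big(\|w\|_{L^1_x}-\int\sgn(w)\,(\rho_{j-2}*w)\dd x\Big).
\end{multline*}
The last integral vanishes by \eqref{eq:supp}.
\end{proof}

\begin{lem}\label{lem:lin}
Let $j\ge1$, $s>0$ and $g\in L^\infty_tL^1_x$. If $(\partial_t+sL^*)\Delta_jg$ is a finite measure on $Q$, then
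\[
s2^{aj}\|\Delta_jg\|_{L^1_{t,x}}\lesssim\|g\|_{L^\infty_tL^1_x}+\|(\partial_t+sL^*)\Delta_jg\|_\calm.
\]
\end{lem}

\begin{proof}
Mollify $g$ in time at scale $\eps$ and restrict to $(\eps,T-\eps)$. This does not increase the right-hand side, and $w:=\Delta_jg$ becomes smooth in time with values in $L^1_x$. By \eqref{eq:coercive}, for almost every $t$,
\[
s2^{aj}\|w\|_{L^1_x}\lesssim s\int\sgn(w)L^*w\dd x\le\|(\partial_t+sL^*)w\|_{L^1_x}-\frac{\mathrm d}{\mathrm dt}\|w\|_{L^1_x}.
\]
Integrate in time and let $\eps\to0$.
\end{proof}

We come to the main step. It gives one derivative in time and $a$ derivatives in space for the average over those velocities at which $\Phi'$ has a given size.

\begin{lem}\label{lem:av}
Let $f\in L^\infty_tL^1_{x,v}$ and $K\ge0$ be such that, for all bounded intervals $I$,
\begin{equation}\label{eq:hyp}
\|f\|_{L^\infty_tL^1_{x,v}}+\|\Phi'f\|_{L^1_{t,x,v}}+\Big\|\partial_t\int_If\dd v+L^*\int_I\Phi'f\dd v\Big\|_\calm\le K.
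\end{equation}
Then for all $\delta>0$ and $j\ge0$ the average $\overline f_\delta:=\int_{\{\delta<\Phi'\le2\delta\}}f\dd v$ satisfies
\[
\delta2^{aj}\|\Delta_j\overline f_\delta\|_{L^1_{t,x}}+\|\partial_t\Delta_j\overline f_\delta\|_\calm\lesssim K.
\]
\end{lem}

\begin{proof}
\textit{Step 1: The Volterra equation.}
For $s\in[\delta,2\delta]$ let $F_s:=\int_{\{\delta<\Phi'\le s\}}f\dd v$, so that $\overline f_\delta=F_{2\delta}$. The map $s\mapsto F_s\in L^1_{t,x}$ is continuous, since the sets $\{\Phi'=s\}$ are finite, and
\begin{equation}\label{eq:trivial}
\|F_s\|_{L^\infty_tL^1_x}+\delta\|F_s\|_{L^1_{t,x}}\le K.
\end{equation}
The set $\{\delta<\Phi'\le s\}$ has finite measure, and its boundary lies in $\{\Phi'=\delta\}\cup\{\Phi'=s\}$. By \eqref{eq:Phi} it is, up to finitely many points, a disjoint union of at most $2C$ bounded intervals. By Fubini's theorem,
\[
\int_{\{\delta<\Phi'\le s\}}\Phi'f\dd v=sF_s-\int_\delta^sF_r\dd r.
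\]
Hence \eqref{eq:hyp} gives
\[
\partial_tF_s+sL^*F_s=H_s+\int_\delta^sL^*F_r\dd r,\qquad\|H_s\|_\calm\le2CK.
\]
By density, test functions may be of Schwartz class in $x$, so we can apply $\Delta_j$:
\begin{equation}\label{eq:volterra}
(\partial_t+sL^*)\Delta_jF_s=\Delta_jH_s-s\,\com_jF_s+\int_\delta^s\big(L^*\Delta_jF_r+\com_jF_r\big)\dd r.
\end{equation}

\smallskip\noindent\textit{Step 2: Gronwall's lemma.}
Put
\[
N_j(s):=\delta2^{aj}\|\Delta_jF_s\|_{L^1_{t,x}},\qquad E_j:=\delta\sup_{s\in[\delta,2\delta]}\|\com_jF_s\|_{L^1_{t,x}}.
\]
The function $N_j$ is continuous, and $E_j\lesssim2^{(a-1)j}K$ by \eqref{eq:com1} and \eqref{eq:trivial}. For $j\ge1$ we apply Lemma \ref{lem:lin} to \eqref{eq:volterra} and use \eqref{eq:upper} under the integral. This gives
\[
N_j(s)\lesssim K+E_j+\frac1\delta\int_\delta^sN_j(r)\dd r.
\]
As the interval $[\delta,2\delta]$ has length $\delta$, Gronwall's lemma yields
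\begin{equation}\label{eq:gronwall}
N_j(s)\lesssim K+E_j\qquad\text{for all } s\in[\delta,2\delta],
\end{equation}
with a constant independent of $\delta$ and $j$. For $j=0$ the same bound follows from \eqref{eq:trivial}.

\smallskip\noindent\textit{Step 3: Conclusion.}
If $a\le1$, we already know that $E_j\lesssim K$. If $a>1$, then \eqref{eq:gronwall} gives $N_i(s)\lesssim2^{(a-1)i}K$, that is, $\delta2^i\|\Delta_iF_s\|_{L^1_{t,x}}\lesssim K$ for all $i$ and $s$. Integrating \eqref{eq:com2} in time, we again find $E_j\lesssim K$. In either case \eqref{eq:gronwall} now shows $N_j(s)\lesssim K$. Finally, by \eqref{eq:upper}, every term of \eqref{eq:volterra} other than $\partial_t\Delta_jF_s$ has total variation $\lesssim K$, and hence so does this one.
\end{proof}

\section{Generalized kinetic solutions}

We recall \cite[Definition 5.4]{GS23} in the absence of convection. The diffusion term is printed there with the opposite sign; we use the sign that corresponds to \eqref{eq:pde}, as does the introduction of \cite{GS23}.

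\begin{defn}\label{def:sol}
A function $f\in L^\infty(0,T;L^1(\R^d\times\R))$ is a \emph{generalized kinetic solution} to \eqref{eq:pde} if there are nonnegative measures $\nu$ and $q$ such that:
\begin{enumerate}
\item\label{it:sign} $|f|=\sgn(v)f\le1$ and $\partial_vf=\delta_{v=0}-\nu$.
\item For all $\vp\in C_c^\infty([0,T)\times\R^d\times\R)$,
\begin{equation}\label{eq:weak}
\int f\,(-\partial_t\vp+\Phi'L\vp)+\int\partial_v\vp\dd q=\int\vp|_{t=0}\,\chi(u_0,v)+\int\vp S\dd\nu.
\end{equation}
\item\label{it:decay} The $v$-marginal of $q$ is at most $\mu(v)\dd v$, where $\mu$ is bounded and $\mu(v)\to0$ as $|v|\to\infty$.
\end{enumerate}
\end{defn}

By \eqref{it:sign} and the integrability of $f$, the function $v\mapsto\one_{v>0}-f(t,x,v)$ increases from $0$ to $1$ for almost every $(t,x)$. Hence $\nu=\nu_{t,x}(\mathrm dv)\dd t\dd x$ with probability measures $\nu_{t,x}$, and the right-hand side of \eqref{eq:weak} is bounded in modulus by $M\|\vp\|_{L^\infty}$.

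\begin{lem}\label{lem:apriori}
Every generalized kinetic solution satisfies $\|f\|_{L^\infty_tL^1_{x,v}}\le M$. Moreover, for each compactly supported function $\zeta$ of bounded variation,
\begin{equation}\label{eq:moment}
\Big\|\partial_t\int\zeta f\dd v+L^*\int\zeta\Phi'f\dd v\Big\|_\calm\le2M\|\zeta'\|_\calm.
\end{equation}
\end{lem}

\begin{proof}
Let $0\le\psi\in C_c^\infty(\R)$ and $\Psi(v):=\int_0^v\psi$. Let $\vartheta\in C_c^\infty([0,T))$ be nonincreasing with $\vartheta(0)=1$. We use \eqref{eq:weak} with
\[
\vp=\vartheta(t)\Psi(v)\,\omega(|x|/R)\,\omega(v/n),
\]
where $\omega\in C_c^\infty(\R;[0,1])$ equals $1$ on $[-1,1]$. As $R\to\infty$ the term with $L$ disappears, because $\Phi'$ is locally bounded and, for $R\ge1$,
\[
\|L\,\omega(|\cdot|/R)\|_{L^\infty}\lesssim\frac1R+\int_{|y|>2}\min\Big\{1,\frac{|y|}R\Big\}\frac{\mathrm dy}{|y|^{d+a}}\longrightarrow0.
\]
Next, as $n\to\infty$, the term in which $\partial_v$ falls on $\omega(v/n)$ disappears by \eqref{it:decay}. We are left with
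\[
\int(-\vartheta')\Psi f+\int\vartheta\psi\dd q\le M\|\Psi\|_{L^\infty},
\]
and both terms on the left are nonnegative. Letting $\Psi\to\sgn$ with $|\Psi|\le1$ gives $\int(-\vartheta')\|f(t)\|_{L^1_{x,v}}\dd t\le M$. Since $-\vartheta'$ can be any probability density in $C_c^\infty(0,T)$, the first claim follows. Letting instead $\vartheta\uparrow1$ gives $\int\psi\dd q\le M\|\psi\|_{L^1}$, so the $v$-marginal of $q$ is at most $M\dd v$.

For $\zeta\in C_c^\infty(\R)$ we now test \eqref{eq:weak} with products of $\zeta$ and functions in $C_c^\infty(Q)$. This bounds the left-hand side of \eqref{eq:moment} by $M\|\zeta'\|_{L^1}+M\|\zeta\|_{L^\infty}\le2M\|\zeta'\|_{L^1}$. The general case follows by mollifying $\zeta$, since both averages then converge in $L^1_{t,x}$.
\end{proof}

\section{Application to nonlocal porous medium type equations}

It remains to sum the estimates of Lemma \ref{lem:av} over the dyadic values of $\delta$.

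\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $M>0$, as otherwise $f=0$ by Lemma \ref{lem:apriori}.

\smallskip\noindent\textit{Step 1: Decomposition.}
For a bounded interval $I$, the function $\zeta=\eta\one_I$ satisfies $\|\zeta'\|_\calm\le2+\|\eta'\|_\calm$. By Lemma \ref{lem:apriori}, hypothesis \eqref{eq:hyp} thus holds for $\eta f$ with the constant $5K$. Since $\{\Phi'=0\}$ is a null set,
\[
u^\eta=\sum_{\delta\in2^\Z}u_\delta\quad\text{in } L^1_{t,x},\qquad\text{where } u_\delta:=\int_{\{\delta<\Phi'\le2\delta\}}\eta f\dd v.
\]
From now on $\|\cdot\|_p$ is the norm of $L^p(\R^{1+d})$. For $j\ge0$ and $h>0$ we have
\begin{equation}\label{eq:three}
\|\Delta_ju_\delta\|_\infty\lesssim\delta^{\frac1{m-1}},\qquad\|\Delta_ju_\delta\|_1\lesssim K\delta^{-1}2^{-aj},\qquad\|(\tau_h-1)\Delta_ju_\delta\|_1\lesssim Kh.
\end{equation}
The first bound follows from $|\eta f|\le1$ and \eqref{eq:Phi}, the other two from Lemma \ref{lem:av} and \eqref{eq:shift}.

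\smallskip\noindent\textit{Step 2: Proof of \eqref{it:p}.}
Let $\theta:=\frac{p-1}{m-1}\in(0,1)$, so that $p\kappa_t=1-\theta$ and $p\kappa_x=a\theta$. By \eqref{eq:three} and $\|g\|_p^p\le\|g\|_\infty^{p-1}\|g\|_1$,
\begin{equation}\label{eq:endpoint}
\|(\tau_h-1)\Delta_ju^\eta\|_p\lesssim\sum_{\delta\in2^\Z}\Big(K\min\big\{\delta^\theta h,\ \delta^{\theta-1}2^{-aj}\big\}\Big)^{\frac1p}\lesssim K^{\frac1p}h^{\kappa_t}2^{-\kappa_xj},
\end{equation}
because the terms decay geometrically on both sides of $\delta=2^{-aj}/h$. Summing over $j$ with \eqref{eq:bern} and $\sigma_x<\kappa_x$, we get
\[
\|\tau_hu^\eta-u^\eta\|^p_{L^p(\R;W^{\sigma_x,p})}\lesssim Kh^{p\kappa_t}.
\]
For $h=T$ the two functions live on disjoint time intervals, so $\|u^\eta\|^p_{L^p(0,T;W^{\sigma_x,p})}\lesssim K$. This is the case $\sigma_t=0$. For $0<\sigma_t<\kappa_t<1$ we insert both bounds into \eqref{eq:slob}.

\smallskip\noindent\textit{Step 3: Proof of \eqref{it:m}.}
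Fix $j$, and for $\ell>0$ let $P(\ell):=\|(|\Delta_ju^\eta|-\ell)_+\|_1$. By \eqref{eq:three} there is a constant $c_0>0$ with $\sum_{\delta\le c_0\ell^{m-1}}\|\Delta_ju_\delta\|_\infty\le\ell$, and therefore
\[
P(\ell)\le\sum_{\delta>c_0\ell^{m-1}}\|\Delta_ju_\delta\|_1\lesssim K2^{-aj}\ell^{1-m}.
\]
Since $\|u^\eta\|_{L^\infty_tL^1_x}\le M$, we also have $P(\ell)\lesssim M$, and $P(\ell)=0$ for $\ell\ge\ell_1:=(1+\|\phi_j\|_{L^\infty})M$. Put $\ell_0:=2^{-aj/(m-1)}M$ and note that $\log(\ell_1/\ell_0)\lesssim1+j$. Splitting the following integral at $\ell_0$, we obtain
\begin{equation}\label{eq:m}
\begin{aligned}
\|\Delta_ju^\eta\|_m^m=m(m-1)\int_0^{\ell_1}\ell^{m-2}P(\ell)\dd\ell
&\lesssim M\ell_0^{m-1}+K2^{-aj}\log\frac{\ell_1}{\ell_0}\\
&\lesssim(1+j)2^{-aj}(K+M^m).
\end{aligned}
\end{equation}
Take $m$-th roots and sum over $j$, using \eqref{eq:bern} and $\sigma_x<a/m$.

\smallskip\noindent\textit{Step 4: Proof of \eqref{it:chi}.}
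Take $\eta=\one_{[-R,R]}$. This choice is admissible, and we denote the corresponding finite constant by $K_R$. As $f=\chi(u,v)$, the function $u^\eta$ is the truncation of $u$ at height $R$. Since $\Phi(0)=0$, we have $\int|\eta\Phi'f|\dd v=|\Phi(u^\eta)|$, and so
\[
K_R=3M+\|\Phi(u^\eta)\|_1\lesssim M+\|u^\eta\|_m^m.
\]
For $j\le J$ we use Young's inequality in the form $\|\Delta_ju^\eta\|_m\lesssim2^{dj}M$, and for $j>J$ we use \eqref{eq:m}. With $\eps_J:=\sum_{j>J}\big((1+j)2^{-aj}\big)^{1/m}$ this gives
\[
K_R\lesssim M+2^{dJm}M^m+\eps_J^m(K_R+M^m).
\]
Since $\eps_J\to0$, we can fix $J$, independently of $R$ and $M$, so that $K_R$ is absorbed on the left. Hence $K_R\lesssim M+M^m$. Letting $R\to\infty$, monotone convergence yields $\|\Phi'f\|_{L^1_{t,x,v}}\lesssim M+M^m$, which is the claim.
\end{proof}

\begin{rem}
Estimate \eqref{eq:endpoint} is a bound of Nikol'ski\u{\i} type at the limiting exponents $(\kappa_t,\kappa_x)$ themselves.
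\end{rem}

\begin{rem}
If $a>1$, the proof also applies to $L+B\cdot\nabla$ with $B\in C^2_b(\R^d;\R^d)$. In Step 1 of Lemma \ref{lem:op}, the new term $-\operatorname{div}(B\,\cdot)$ of the transposed operator contributes $O(A\lambda)$, which is $O(A\lambda^a)$. In Step 2 it contributes $-\int\operatorname{div}(B|w|)\dd x=0$, and in Lemma \ref{lem:apriori} it contributes $O(1/R)$. For kernels with $k(x,y)=k(x+y,-y)$ this covers the symmetric operator defined by a principal value, for which $B(x)=-\frac12\int_{|y|\le2}y\,\big(k(x,y)-k(x-y,y)\big)\dd y$.
\end{rem}

\end{document}
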